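\documentclass[prd,aps,amssymb,amsmath]{revtex4}
\begin{document}

\title{Semi-leptonic $D_s^+$(1968) decays into spin zero mesons:\\
a sum rule for the whole decay region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear sigma model estimate of the semi-leptonic $D_s^+$ decays into
isosinglet spin zero mesons sets each form factor equal to a constant
mixing amplitude. We derive the relation which replaces this rule in large
$N_c$ QCD. The current algebra sum rule is shown to converge, with positive
terms, at timelike momentum transfers up to $m_{J/\psi}^2/4$. This covers
the entire physical region of these decays. The sum is fixed by the elastic
charm form factor of the $D_s$. It gives limits on the size and shape of
every form factor, upper limits on the unmeasured widths and a lower limit
on the $s\bar s$ content of the $f_0(980)$.
\end{abstract}

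\maketitle

\section{Introduction}

The quark content of the light scalar mesons has been debated for half a
century. Semi-leptonic $D_s^+$ decay is an attractive way to study it,
since the weak current leaves behind an $s\bar s$ pair and no other hadron.
Fariborz, Jora, Schechter and Shahid \cite{FJSS} used the Noether currents
of a linear sigma model with two chiral nonets \cite{FJS09} to estimate the
widths into four scalar and four pseudoscalar isosinglets. They later
treated other charm decays in the same way \cite{FJSS14}.

On the experimental side, BESIII has since measured the $f_0(980)$ mode
with both electrons and muons \cite{BES23,BES26}. The resulting form factor
is $f_+(0)=0.514\pm0.027$, whereas the model gives $0.189$. Quark models
and QCD sum rules give values from $0.24$ to $0.50$ (see the compilation in
\cite{BES23}). There are also quark model predictions for the heavier
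scalars \cite{CK}. All of these depend on assumed wave functions or mixing
angles.

It is natural to ask what can be said without such assumptions. The
standard tool is the dispersive unitarity bound \cite{BGL,Gub}, but we will
see that it is very weak for these decays. Inclusive sum rules
\cite{BDT,BR} are stronger, but they rest on a heavy quark expansion, which
is doubtful for charm.

Here we start from the current algebra sum rule of Adler, Fubini, Dashen
and Gell-Mann \cite{Adler,FDG}. In its usual form it gives inequalities
only for $q^2\le0$, so it touches the decay region at one point. We show
that in large $N_c$ QCD it yields a convergent sum of squares throughout
$0\le q^2<m_{J/\psi}^2/4$. No expansion in $\alpha_s$ or $1/m_c$ is made,
and mesons of all spins are included. The rule of \cite{FJSS} is recovered
as the special case of a pointlike $D_s$ with only spin zero final states.

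Several ingredients are borrowed. The neglect of exotic states at large
$N_c$ was used to bound heavy meson form factors in \cite{PU}. The positive
density in the transverse plane is that of \cite{Soper}. A positive measure
plays a similar role for the Isgur-Wise function in \cite{OR}, and large
$N_c$ positivity has recently been applied to pion form factors in
\cite{AKR}. Current algebra sum rules were continued to vector meson poles
long ago, to obtain superconvergence relations \cite{AFFR}. What is new, to
our knowledge, is the timelike positive sum rule, Eq.~(\ref{main}), and the
limits that follow from it.

In section II the sum rule is built up in three stages. In section III it
is applied to the $D_s^+$ decay modes. Section IV summarizes the results
and their limitations. Appendix A checks the method on the well measured
decay $D^0\to K^-e^+\nu_e$.

\section{Hadronic currents and their sum rules}

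We write $M$ for the $D_s$ mass, $m_\psi$ for the $J/\psi$ mass and
$t=q^2$ for the momentum transfer, taken positive in the decay. The symbol
$J^\mu$ stands for either $\bar s\gamma^\mu c$ or
$\bar s\gamma^\mu\gamma_5c$. There is a separate sum rule for each. For a
final meson $n$ of spin zero,
\begin{equation}
\langle n(p')|J^\mu|D_s^+(p)\rangle
=f_+^n(t)(p+p')^\mu+f_-^n(t)q^\mu ,
\end{equation}
up to a constant phase. Only $f_+$ matters when the electron mass is
neglected.

\subsection{Linear sigma model}

In \cite{FJSS} the form factors are
\begin{equation}
f_+^i(t)=(R_0)_{2i}\quad\hbox{(pseudoscalars)},\qquad
f_+^i(t)=(L_0)_{2i}\quad\hbox{(scalars)}.
\label{model}
\end{equation}
The right hand sides are the $s\bar s$ components of the four mass
eigenstates. Since $R_0$ and $L_0$ are orthogonal matrices, each set obeys
\begin{equation}
\sum_i f_+^i(t_1)f_+^i(t_2)=1 .
\label{modelsum}
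\end{equation}
This relation does not depend on the potential of the model. We will find
its counterpart in QCD.

\subsection{Large $N_c$ QCD at spacelike momentum transfer}

Choose a frame with $q^+=q^0+q^3=0$. Then $t=-{\bf q}^2$, where ${\bf q}$
is the transverse momentum transfer. For a meson $n$ of any spin and of
light front helicity $\lambda$, define
\begin{equation}
{\cal M}_{n\lambda}({\bf q})=\frac{1}{2p^+}
\langle n,\lambda|J^+(0)|D_s^+(p)\rangle ,\qquad
h_n(-{\bf q}^2)={\cal M}_{n0}({\bf q}).
\end{equation}
These amplitudes depend only on ${\bf q}$. A rotation of ${\bf q}$ through
an angle $\varphi$ multiplies them by $e^{i\lambda\varphi}$, with a
suitable orientation of $\varphi$.

For spin zero, $h_n=f_+^n$. For the $\phi(1020)$, which belongs to the same
axial current sum as the scalars, the helicity zero polarization vector
has $\epsilon^+=p^+/m_\phi$ and
$\epsilon\cdot q=(M^2-m_\phi^2-t)/2m_\phi$. In terms of the conventional
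axial form factors this gives, up to a phase,
\begin{equation}
h_\phi(t)=\frac{1}{2m_\phi}\left[(M+m_\phi)A_1(t)
-\frac{M^2-m_\phi^2-t}{M+m_\phi}A_2(t)\right],\qquad h_\phi(0)=A_0(0).
\label{hphi}
\end{equation}
We also need the elastic charm form factor,
\begin{equation}
\langle D_s^+(p')|\bar c\gamma^\mu c|D_s^+(p)\rangle=(p+p')^\mu F_c(t),
\qquad F_c(t)=\sum_{k\ge0}c_kt^k,\qquad c_0=1 .
\end{equation}

For either current, the commutator of $J^{+\dagger}$ with $J^+$ is
proportional to $\bar c\gamma^+c-\bar s\gamma^+s$. Its matrix element
between $D_s$ states is the sum rule of \cite{FDG},
\begin{equation}
\sum_{n,\lambda}{\cal M}^*_{n\lambda}({\bf q}'){\cal M}_{n\lambda}({\bf q})
-\sum_{n,\lambda}\widetilde{\cal M}^*_{n\lambda}(-{\bf q})
\widetilde{\cal M}_{n\lambda}(-{\bf q}')
=(F_c-F_s)\big(-|{\bf q}-{\bf q}'|^2\big).
\label{fdg}
\end{equation}
Here $\widetilde{\cal M}$ are the amplitudes of $J^{+\dagger}$, $F_s$ is
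the elastic form factor of $\bar s\gamma^\mu s$, and the sums run over all
hadronic states. Setting ${\bf q}'={\bf q}$ gives Adler's sum rule
\cite{Adler}.

We make three standard assumptions.
\begin{enumerate}
\item[(a)] We work at leading order in $1/N_c$. Quark loops are then
absent, and the intermediate states are single narrow mesons with
non-exotic flavor \cite{largeN}.
\item[(b)] Eq.~(\ref{fdg}) holds as written, with no subtraction.
\item[(c)] The form factors have the usual large $N_c$ analyticity: their
only singularities are the poles of the mesons created by the current.
\end{enumerate}
By (c), $F_c$ is analytic for $|t|<m_\psi^2$. The $h_n$ are combinations of
invariant form factors with polynomial coefficients, and their poles lie at
or above $m_{D_s^*}^2=4.46$ GeV$^2$. (Spin zero poles multiply $q^\mu$ and
drop out at $q^+=0$.) We will only use that the $h_n$ are analytic in the
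smaller disc
\begin{equation}
|t|<R\equiv m_\psi^2/4=2.40\ {\rm GeV}^2 .
\end{equation}

To apply (a), give the spectator antiquark its own flavor label $s'$, with
the same mass as $s$. At leading order the $s\bar s'$ mesons have the same
masses and decay amplitudes as the $s\bar s$ mesons. The form factor $F_s$
now requires a quark loop and drops out. The states in the second sum of
Eq.~(\ref{fdg}) have the exotic flavor $cc\bar s\bar s'$, so that sum also
drops out. We are left with
\begin{equation}
\sum_{n,\lambda}{\cal M}^*_{n\lambda}({\bf q}'){\cal M}_{n\lambda}({\bf q})
=F_c\big(-|{\bf q}-{\bf q}'|^2\big).
\label{space}
\end{equation}

The left side is unchanged by a unitary mixing of states with the same spin
and parity. The mixing may include non-strange, four quark or glueball
states to which the current does not couple directly. This is how the
$\eta$, the $\eta'$ and the scalars are treated in \cite{FJSS}. Our results
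therefore hold for every such mixing scheme, with any number of multiplets
and any potential.

\subsection{Continuation to the decay region}

We now show that Eq.~(\ref{space}) implies, for all real $t_1,t_2$ between
$-R$ and $R$,
\begin{equation}
\boxed{\;\sum_n h_n(t_1)\,h_n(t_2)^*=K(t_1,t_2)\equiv
\sum_{j,l\ge0}\binom{j+l}{j}^{2}c_{j+l}\,t_1^{\,j}t_2^{\,l}\;}
\label{main}
\end{equation}
with an absolutely convergent sum on the left. The point requiring proof is
that an infinite sum over states may be continued term by term.

First, Eq.~(\ref{space}) says that $F_c(-|{\bf q}-{\bf q}'|^2)$ is a
positive semi-definite kernel. By Bochner's theorem \cite{math}, a
continuous function with this property and with value 1 at the origin is
the Fourier transform of a probability measure:
\begin{equation}
F_c(-{\bf q}^2)=\int e^{i{\bf q}\cdot{\bf b}}\,d\mu({\bf b}).
\label{bochner}
\end{equation}
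The measure $\mu$ is rotation invariant because the left side is. Since the
left side is smooth at the origin, all moments of $\mu$ are finite and are
given by its derivatives there \cite{math}. With $b=|{\bf b}|$,
\begin{equation}
\int b^{2k}d\mu=4^k(k!)^2c_k .
\label{moments}
\end{equation}
In particular all the $c_k$ are non-negative.

Second, Eqs.~(\ref{space}) and (\ref{bochner}) show that the functions
$e^{i{\bf q}\cdot{\bf b}}$ in $L^2(\mu)$ have the same scalar products as
the sequences ${\cal M}_{n\lambda}({\bf q})$ in $\ell^2$. Hence
\begin{equation}
U:\ e^{i{\bf q}\cdot{\bf b}}\longmapsto\{{\cal M}_{n\lambda}({\bf q})\}
\end{equation}
extends to a linear isometry on the closed span of the exponentials. Both
sides are continuous in norm as functions of ${\bf q}$, so we may average
over the direction of ${\bf q}$ at fixed $|{\bf q}|=Q$. This removes all
$\lambda\neq0$ and gives
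\begin{equation}
U\,[J_0(Qb)]=\{h_n(-Q^2)\,\delta_{\lambda0}\},
\label{avg}
\end{equation}
where $J_0$ is the Bessel function.

Third, consider the series
\begin{equation}
u_t(b)=\sum_{k\ge0}t^k\,\frac{b^{2k}}{4^k(k!)^2},
\label{series}
\end{equation}
which equals $J_0(Qb)$ at $t=-Q^2$. By Eq.~(\ref{moments}), the coefficient
of $t^k$ has $L^2(\mu)$ norm
\begin{equation}
\binom{2k}{k}\sqrt{c_{2k}}\le4^k\sqrt{c_{2k}} .
\end{equation}
The analyticity of $F_c$ gives $c_k\le C_\rho\,\rho^{-k}$ for every
$\rho<m_\psi^2$. The norm is thus at most $\sqrt{C_\rho}\,(4/\rho)^k$, and
the series converges in $L^2(\mu)$ for $|t|<R$. The exponentials span a
dense subspace of $L^2(\mu)$, so $Uu_t$ is defined, and it is an analytic
function on this disc with values in $\ell^2$.

By Eq.~(\ref{avg}), each component of $Uu_t$ agrees with
$h_n(t)\delta_{\lambda0}$ for $-R<t\le0$. Both are analytic, so they agree
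on the whole disc. Since $U$ is an isometry,
\begin{equation}
\sum_nh_n(t_1)h_n(t_2)^*=\int u_{t_1}u_{t_2}\,d\mu .
\end{equation}
Inserting Eqs.~(\ref{series}) and (\ref{moments}) on the right gives
Eq.~(\ref{main}), as claimed.

For non-negative arguments the kernel has a closed form. Averaging
$|\sqrt{t_1}+\sqrt{t_2}\,e^{i\theta}|^{2k}$ over $\theta$ gives
$\sum_j\binom{k}{j}^2t_1^jt_2^{k-j}$, and therefore
\begin{equation}
K(t_1,t_2)=\frac1\pi\int_0^\pi
F_c\big(t_1+t_2+2\sqrt{t_1t_2}\cos\theta\big)\,d\theta .
\end{equation}
In particular,
\begin{equation}
\sum_n|h_n(t)|^2=K(t,t)=\frac2\pi\int_0^{\pi/2}F_c(4t\sin^2\theta)\,d\theta
=\sum_k\binom{2k}{k}c_kt^k .
\label{size}
\end{equation}
For $F_c\equiv1$ we get $K\equiv1$, which is the model relation
(\ref{modelsum}). In QCD, the $J/\psi$ pole of $F_c$ makes Eq.~(\ref{size})
diverge at $t=R$, so the range cannot be enlarged. It already contains the
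whole decay region of any meson heavier than $M-m_\psi/2=420$ MeV, and so of
all eight states of \cite{FJSS}.

The sum rule also controls the shapes. Since $K(0,0)=1$ and
$K(t,0)=F_c(t)$, the sequence $h_n(t)-F_c(t)h_n(0)$ is orthogonal to the
unit sequence $h_n(0)$. Its squared norm is
\begin{equation}
\Delta(t)^2=K(t,t)-F_c(t)^2=(4c_2-c_1^2)\,t^2+\cdots .
\end{equation}
The $n$th basis vector has a component of length $\sqrt{1-|h_n(0)|^2}$
orthogonal to that unit sequence. The Schwarz inequality then gives, for
every final meson,
\begin{equation}
\big|h_n(t)-F_c(t)\,h_n(0)\big|\le\Delta(t)\sqrt{1-|h_n(0)|^2}.
\label{shape}
\end{equation}

Finally, Eq.~(\ref{main}) exhausts what Eq.~(\ref{space}) says about the
$h_n$ in this range. It implies that the kernel
\begin{equation}
K(t_1,t_2)-\sum_{i=1}^Ng_i(t_1)g_i(t_2)^*
\label{psd}
\end{equation}
is positive semi-definite whenever $g_1,\ldots,g_N$ are among the $h_n$.
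Conversely, take any functions $g_i$ on $(-R,R)$ with this property. Then
$u_t\mapsto(g_1(t),\ldots,g_N(t))$ extends to a linear map $T$ of norm at
most 1 on the radial functions in $L^2(\mu)$; we set $T=0$ on those
orthogonal to all the $u_t$. The map
$\psi\mapsto(T\psi,(1-T^\dagger T)^{1/2}\psi)$ preserves norms. Apply it to
the radial part of $e^{i{\bf q}\cdot{\bf b}}$ and leave the other angular
harmonics unchanged. The components of the result in orthonormal bases are
amplitudes which obey Eq.~(\ref{space}) and include the given $g_i$. Any
stronger constraint must therefore use further physical input.

\section{Limits on the semi-leptonic decay modes of the $D_s^+$(1968)}

For a spin zero meson of mass $m$, with $t_\pm=(M\pm m)^2$, the width is
$\Gamma[f_+]$, where
\begin{equation}
\Gamma[g]=\frac{G_F^2|V_{cs}|^2}{192\pi^3M^3}\int_0^{t_-}
\big[(t_+-t)(t_--t)\big]^{3/2}|g(t)|^2\,dt .
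\label{width}
\end{equation}
A unit form factor gives, with $x=m^2/M^2$,
\begin{equation}
\Gamma_0(m)=\frac{G_F^2|V_{cs}|^2M^5}{768\pi^3}
\left(1-8x+8x^3-x^4-12x^2\ln x\right).
\end{equation}
The prediction of \cite{FJSS} is $\Gamma_n=|f_+^n(0)|^2\,\Gamma_0(m_n)$.
Applying the triangle inequality to Eq.~(\ref{shape}) replaces it by a
formula with an error bound:
\begin{equation}
\Big|\sqrt{\Gamma_n}-|f_+^n(0)|\sqrt{\Gamma[F_c]}\Big|
\le\sqrt{\big(1-|f_+^n(0)|^2\big)\,\Gamma[\Delta]} .
\label{twosided}
\end{equation}

We can also limit the widths without knowing $f_+^n(0)$. Suppose that
states already measured contribute at least $W$ to Eq.~(\ref{size})
throughout $0\le t\le t_-$. Consider the remaining spin zero mesons of a
given parity with masses $m_n\ge m$, where $m>420$ MeV. The weight in
Eq.~(\ref{width}) decreases with the meson mass, because
\begin{equation}
\frac{\partial}{\partial m^2}\big[(t_+-t)(t_--t)\big]=2(m^2-M^2-t)<0 .
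\end{equation}
Their total width is therefore at most $\Gamma_0(m)$ times the weighted
average of $K(t,t)-W$, with the weight taken at mass $m$.

Now $K(t,t)$ increases with $t$, while the factor $(t_+-t)^{3/2}$
decreases. Dropping this factor from the weight can only raise the average.
With the remaining weight $(t_--t)^{3/2}$, the average of $(t/t_-)^k$ is
$k!/[\frac72\cdot\frac92\cdots(k+\frac52)]$. Inserting this in
Eq.~(\ref{size}) yields
\begin{equation}
\sum_{m_n\ge m}\Gamma_n\le\Gamma_0(m)\,\big[\bar K(m)-W\big],
\label{limit}
\end{equation}
where
\begin{equation}
\bar K(m)=\sum_{k\ge0}\frac{15\,c_k\,(4t_-)^k}{(2k+1)(2k+3)(2k+5)}
=\frac{15}{8}\int_0^1(1-z^2)^2F_c(4t_-z^2)\,dz .
\label{kbar}
\end{equation}

For the numerical values we need $W$ and $F_c$. In the axial sum, lattice
QCD gives $h_\phi(0)=0.706\pm0.037$ \cite{HPQCD}. In the vector sum,
experiment gives $f_+^\eta(0)=0.46\pm0.01$ and
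$f_+^{\eta'}(0)=0.54\pm0.03$ \cite{BESeta}. Lowering each number by two
standard deviations gives contributions of $0.40$ and $0.42$ respectively.
With the usual pole fits all three form factors grow with $t$, so we take
$W=0.40$ in both sums. At $t=0$, where neither $F_c$ nor this growth is
needed,
\begin{equation}
\sum_{\rm scalars}|f_+^n(0)|^2\le0.60,\qquad
\sum_{{\rm pseudoscalars}\,\neq\,\eta,\eta'}|f_+^n(0)|^2\le0.60 .
\label{zero}
\end{equation}

For $F_c$, Eq.~(\ref{kbar}) requires only an upper envelope on
$0\le t\le4t_-$. We use
\begin{equation}
F_c(t)\le(1-t/m_\psi^2)^{-\nu},
\label{env}
\end{equation}
whose right side corresponds to a mean square charm radius of
$0.024\,\nu$ fm$^2$. A lattice calculation for the non-strange $D$ meson
finds $0.051(11)$ fm$^2$ or $0.074(16)$ fm$^2$, depending on the chiral
extrapolation \cite{Can}. These values match $\nu=2$ and $\nu=3$. We adopt
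$\nu=3$. This envelope is an input to the tables and is not derived here.

Tables \ref{ps} and \ref{sc} give the limits on the branching fractions.
We use $M=1968$ MeV, $|V_{cs}|=0.9735$, a lifetime $\tau=0.501$ ps and
nominal meson masses \cite{pdg}, and write ${\cal B}_0=\tau\Gamma_0$. Each
limit applies to the sum over the state shown and all heavier spin zero
states of the same parity.

\begin{table}[htbp]
\begin{tabular}{c|c||c|c|c||c}
\hline\hline
State & $m$ (MeV) & ${\cal B}_0$ & $\bar K$ ($\nu=2$) & $\bar K$ ($\nu=3$)
& Upper limit on ${\cal B}$\\ \hline
$\eta(1295)$ & 1294 & $4.10\times10^{-3}$ & 1.060 & 1.093 & $2.8\times10^{-3}$\\
$\eta(1405)$ & 1409 & $1.80\times10^{-3}$ & 1.040 & 1.061 & $1.2\times10^{-3}$\\
$\eta(1475)$ & 1476 & $1.01\times10^{-3}$ & 1.030 & 1.046 & $6.5\times10^{-4}$\\
$\eta(1760)$ & 1751 & $2.14\times10^{-5}$ & 1.006 & 1.009 & $1.3\times10^{-5}$\\
\hline\hline
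\end{tabular}
\caption{Pseudoscalar modes. The limits use $\nu=3$ and $W=0.40$.}
\label{ps}
\end{table}

\begin{table}[htbp]
\begin{tabular}{c|c||c|c|c||c}
\hline\hline
State & $m$ (MeV) & ${\cal B}_0$ & $\bar K$ ($\nu=2$) & $\bar K$ ($\nu=3$)
& Upper limit on ${\cal B}$\\ \hline
$f_0(980)$  & 990  & $1.91\times10^{-2}$ & 1.144 & 1.237 & $1.6\times10^{-2}$\\
$f_0(1370)$ & 1350 & $2.81\times10^{-3}$ & 1.050 & 1.077 & $1.9\times10^{-3}$\\
$f_0(1500)$ & 1522 & $6.44\times10^{-4}$ & 1.025 & 1.038 & $4.1\times10^{-4}$\\
$f_0(1710)$ & 1735 & $3.01\times10^{-5}$ & 1.007 & 1.010 & $1.8\times10^{-5}$\\
\hline\hline
\end{tabular}
\caption{Scalar modes, with the same conventions. The last mass is that of
the heaviest scalar in \cite{FJSS}.}
\label{sc}
\end{table}

The envelope matters little. Changing $\nu$ from 3 to 2 lowers the
$f_0(980)$ limit by 11\% and the others by at most 5\%. The error term in
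Eq.~(\ref{twosided}) is also small for the heavy states. If $F_c$ equals
the envelope with $\nu=3$, then $\Delta^2=15y^2+144y^3+924y^4+\cdots$ with
$y=t/m_\psi^2$. The same averaging as above gives
$\sqrt{\Gamma[\Delta]/\Gamma_0}<0.08$ for all masses above 1290 MeV.

These results may be compared with earlier ones. In the model of
\cite{FJSS} the scalar sum in Eq.~(\ref{zero}) equals 1, because the
$\phi$ is absent. The heaviest scalar alone has $|f_+|=0.960$ and a
branching fraction of $2.8\times10^{-5}$, which exceeds the limit in Table
\ref{sc}. No choice of the potential can repair the sum. The same argument
applies to $D^0\to a_0^-e^+\nu_e$. The light cone sum rule values
$f_+(0)=0.85^{+0.10}_{-0.11}$ for the $a_0(980)$ and
$0.94^{+0.02}_{-0.03}$ for the $a_0(1450)$ \cite{Huang} were obtained for
$q\bar q$ states. Their squares add up to at least $1.37$ within the quoted
errors. This exceeds 1 even before the $\rho$ is included.

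The dispersive bound \cite{BGL} excludes none of these values. At lowest
order in $\alpha_s$, and neglecting the light quark mass, it reads
\begin{equation}
\frac1{48\pi^2}\int_{t_+}^\infty
\frac{[(t-t_+)(t-t_-)]^{3/2}}{t^5}\,|f_+(t)|^2dt\le\frac{3}{32\pi^2m_c^2}.
\end{equation}
Since $t-t_-\le t$, a constant form factor contributes at most
$|f_+|^2/(120\pi^2t_+)$ to the left side. For the $f_0(980)$ and $m_c=1.4$
GeV, every constant with $|f_+|^2\le45t_+/4m_c^2\approx50$ is allowed.
Eq.~(\ref{zero}) is about eighty times stronger in the rate, at the price
of assumptions (a) and (b).

We can now return to the use of the decay as a probe of substructure.
Following the mixing picture of \cite{FJSS}, write
\begin{equation}
|f_0(980)\rangle=\sqrt P\,\sum_na_n|n\rangle+\sqrt{1-P}\,|X\rangle,
\qquad\sum_n|a_n|^2=1 .
\end{equation}
The $|n\rangle$ are the scalar $s\bar s$ states, including all radial
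excitations, and $|X\rangle$ does not couple to the current. The Schwarz
inequality and Eq.~(\ref{size}) give
\begin{equation}
|f_+(t)|^2\le P\,\big[K(t,t)-W\big].
\label{prob}
\end{equation}
With the central value $f_+(0)=0.514$ \cite{BES26}, this means
\begin{equation}
P\ge0.44 ,
\end{equation}
whatever the wave functions may be.

The measured form factor depends on how the Flatt\'e line shape is
normalized. A more cautious estimate counts only the two pion events. The
$\pi^+\pi^-$ branching fraction $1.72\times10^{-3}$ \cite{BES23},
multiplied by $3/2$ for isospin and divided by the first limit in Table
\ref{sc}, gives $P\ge0.16$. Both values are far above the
$P=0.189^2=0.036$ of \cite{FJS09}.

\section{Summary and discussion}

We found that the orthogonality relation behind the sigma model widths has
an exact counterpart in large $N_c$ QCD, Eq.~(\ref{main}). It holds over
the whole decay region and includes mesons of every spin. Its only hadronic
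input is the elastic charm form factor of the $D_s$. It bounds the size and
shape of each form factor, and the positivity of the kernel (\ref{psd}) is
the complete constraint that the current algebra sum rule places on them
in this region.

The results are limits and do not supply central values for the widths.
Corrections of order $1/N_c$ have not been estimated. They include finite
widths and the direct production of a $K\bar K$ molecule, which may matter
for the $f_0(980)$ and would affect Eq.~(\ref{prob}). For the very broad
sigma we obtain nothing competitive with the experimental limit
\cite{BES23}. The form factor $f_-$, needed for the muon modes, is not
constrained.

A lattice calculation of $F_c$ for the $D_s$ would replace the envelope
(\ref{env}). Using the full lattice function $h_\phi(t)$ in place of a
constant $W$ would tighten the scalar limits.

The derivation is not special to charm. For $b$ decays the range becomes
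$t<m_\Upsilon^2/4=22.4$ GeV$^2$. This covers all of $B\to D^{(*)}e\nu$ and
$B\to a_0(980)e\nu$. It also covers the $B_c$ decay into a $c\bar c$
scalar, which is relevant to the study proposed in \cite{FJSS}.

\appendix
\section{$D\ell3$ decay}

The decay $D^0\to K^-e^+\nu_e$ provides a check. The spectator is a
$\bar u$, so no relabeling is needed. The data are described approximately
by a simple pole with $f_+(0)=0.74$ and mass 1.92 GeV \cite{BESK}. The
slope is then $f_+'(0)=0.20$ GeV$^{-2}$.

Dividing Eq.~(\ref{shape}) by $t$ and letting $t\to0$ gives
\begin{equation}
\big|f_+'(0)-c_1f_+(0)\big|\le
\sqrt{(4c_2-c_1^2)\big(1-f_+(0)^2\big)} .
\end{equation}
For illustration, take $F_c=(1-t/m_\psi^2)^{-2}$, which reproduces the
first lattice radius quoted in section III. Then $c_1=2/m_\psi^2$ and
$4c_2-c_1^2=8/m_\psi^4$. The allowed range is
\begin{equation}
-0.04\ {\rm GeV}^{-2}\le f_+'(0)\le0.35\ {\rm GeV}^{-2},
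\end{equation}
which contains the measured slope. Its upper end is less than twice that
slope.

At $t=1.5$ GeV$^2$ the same pole fit gives $f_+^2=1.6$. The spacelike limit
$f_+^2\le1$ therefore cannot simply be carried over to the decay region.
Eq.~(\ref{size}) gives $K(t,t)=3.0$ at this point, and the data respect it.

\end{document}
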